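# A short proof of Oliveira's theorem on monopoles on the Bryant–Salamon manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oliveira proved that the invariant $G_2$-monopoles on $\Lambda^2_-(S^4)$ and $\Lambda^2_-(\mathbb{CP}^2)$ are classified by their mass. He also proved that, as the mass tends to infinity, a BPS monopole bubbles off along the zero section and leaves a Dirac monopole behind. We give a short, self-contained proof of the whole theorem. One curvature computation covers both manifolds, and the analysis uses only convexity, regular ODE theory and the Arzelà–Ascoli theorem.

## 1. Introduction

### Setting

Let $M$ be $S^4$ or $\mathbb{CP}^2$ with its standard self-dual Einstein metric $g_M$, scaled to have scalar curvature $12$. Let $K$ be $Spin(5)$ or $SU(3)$ respectively. Let $X$ be the total space of $\Lambda^2_-M$, and let $(E,\nabla)$ be the pull-back to $X$ of $\Lambda^2_-M$ with its Levi-Civita connection.

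An oriented orthonormal coframe of $M$ gives the 2-forms
$$\Omega_1=e^{12}-e^{34},\qquad \Omega_2=e^{13}-e^{42},\qquad \Omega_3=e^{14}-e^{23}.$$
Write $E_i$ for $\Omega_i$ regarded as a section of $E$, and declare $E_1,E_2,E_3$ to be oriented and orthonormal. The cross product makes $E$ a bundle of Lie algebras. Since $M$ is self-dual and Einstein [AHS], the curvature of $\nabla$ is
$$F_\nabla=\Omega_1E_1+\Omega_2E_2+\Omega_3E_3. \tag{1}$$

Let $x$ be the tautological section of $E$, and put
$$s=|x|,\qquad \nabla x=\sum\theta^iE_i,\qquad f=(1+s^2)^{-1/4}.$$
The Bryant–Salamon metric and coassociative form [BS] are
$$g=f^2\sum(\theta^i)^2+2f^{-2}g_M,\qquad \psi=4f^{-4}\,\mathrm{vol}_M-2\sum\theta^{jk}\wedge\Omega_i. \tag{2}$$
Here $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$, and $X$ is oriented by $\theta^{123}\wedge\mathrm{vol}_M$. The rays in the fibres are geodesics, and $\rho=\int_0^s f\,ds$ is the distance to the zero section $M$. The metric is asymptotic, with all derivatives, to a cone over $\Sigma=\{s=1\}$.

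For $M=\mathbb{CP}^2$, let $P$ be the $SO(3)$ frame bundle of $E$. For $M=S^4$, let $P$ be its $SU(2)$ lift, given by the negative spinors. In both cases $K$ acts on $P$ preserving $\nabla$, and the adjoint bundle is $E$. These are the bundles used in [O].

A *monopole* is a connection $A$ on $P$ together with a section $\Phi$ of $E$ such that
$$F_A\wedge\psi=*d_A\Phi .$$
It has *finite mass* $m$ if the following two conditions hold:

- $|\Phi|\to m<\infty$ as $\rho\to\infty$;
- $A$ differs from a connection pulled back from $\Sigma$ by a form whose $j$-th derivative is $O(\rho^{-1-\gamma-j})$, for some $\gamma>0$ and all $j\ge0$.

Let $\mathcal M_{inv}$ be the set of $K$-invariant finite mass monopoles with $d_A\Phi\ne0$, modulo $K$-invariant gauge transformations.

For $o\in M$, identify the fibre $X_o$ with $\mathbb R^3$ by an oriented orthonormal frame, and put $\exp_\eta(\xi)=\exp_o(\eta\xi)$. The BPS monopole of mass one [PS] is
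$$A^{BPS}=d+\Big(\frac{t}{\sinh t}-1\Big)\frac{\xi\times d\xi}{t^2},\qquad \Phi^{BPS}=-\Big(\coth t-\frac1t\Big)\frac{\xi}{t},\qquad t=|\xi| .$$

**Theorem** (Oliveira [O, Theorem 1]). *The group $K$ acts on $X$ with cohomogeneity one, and the following hold.*

1. *The mass is a bijection $\mathcal M_{inv}\to(0,\infty)$. For every element, $\Phi^{-1}(0)$ is the zero section.*

2. *The class of mass $m$ has a representative $(A_m,\Phi_m)$ such that, for every $o\in M$,*
$$\exp_{1/m}^*(A_m,m^{-1}\Phi_m)\longrightarrow(A^{BPS},\Phi^{BPS})\qquad(m\to\infty),$$
*uniformly with all derivatives on every ball in $\mathbb R^3$.*

3. *There is a reducible monopole $(A_D,\Phi_D)$ of mass zero, smooth on $X\setminus M$ and singular along $M$, such that for all $m,\delta>0$ and $j\ge0$,*
$$\big|D^j(A_m-A_D)\big|+\Big|D^j\Big(\Phi_m-m\frac{\Phi_m}{|\Phi_m|}-\Phi_D\Big)\Big|\le C_{j,\delta}\,(1+m)^je^{-m\rho/2}\quad\text{on }\{\rho\ge\delta\}. \tag{3}$$
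*Here $D$ is the Levi-Civita connection coupled to $A_D$. In particular, as $m\to\infty$ the translated pairs converge to $(A_D,\Phi_D)$ uniformly with all derivatives on each set $\{\rho\ge\delta\}$.*

This statement is slightly sharper than that of [O], where part 2 asserts uniform convergence at an unspecified scale $\eta\to0$ and part 3 has no rate. The sets $\{\rho\ge\delta\}$ are also those used in the proof in [O]. They cannot be replaced by $X\setminus M$, because each translated Higgs field is bounded and $\Phi_D$ is not.

### Previous work

Oliveira reduces the monopole equation to an ODE by a separate Maurer–Cartan computation on each manifold. This uses Wang's theorem and, for $\mathbb{CP}^2$, characteristic classes. His analysis of the ODE has four stages:

- local solutions are built by perturbing the BPS monopole through a nonlinear elliptic Dirichlet problem;
- analytic regularity and a formal power series identify these solutions;
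- two-parameter estimates show that every initial value and every mass occurs;
- a maximum principle for the linearised equation shows that the mass is injective.

I know of no other proof of the theorem. The recent papers of Fadel–Oliveira [FO, §5.1] and Li [L2, Example 1.7] quote it from [O]. The general large mass theory of [L1, L2, FO] gives convergence results, including exponential abelianisation, but does not construct or classify these monopoles. Stein [S] reproved the existence of the analogous Calabi–Yau monopoles on $T^*S^3$ by the standard cohomogeneity one method. That method derives boundary conditions as in Eschenburg–Wang [EW], solves a singular initial value problem, and follows the solutions outwards.

### What is new

The contribution is the proof. We prescribe the mass from the start and never parametrise local solutions at the zero section. As a result, we need no elliptic theory, no power series solution, no existence theorem for singular ODEs and no linearisation.

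The profile of a monopole is a convex function whose slope at infinity is the mass. Convexity gives uniqueness, existence and the Dirac limit. A single differential inequality, $|y'|\le Cy$, leads both to smoothness across the zero section and to the BPS limit.

The reduced equations (6) and their scalar form are Oliveira's; we rederive them. The ansatz (4) is a fibrewise version of the classical spherically symmetric ansatz (see [W]), and shooting is a classical method for monopole ODEs (see [MW]). No result of [O] is used. The only geometric input is the standard description of $X$ recalled above.

## 2. Reduction to an ODE

On $X\setminus M$ put $n=x/s$. Regard $n^\perp\subset E$ as a complex line bundle, with $\sqrt{-1}$ acting as $n\times{}$. Define
$$\omega=n\times\nabla n,\qquad A_D=\nabla-\omega .$$
Since $\omega\times n=\nabla n$, the section $n$ is parallel for $A_D$. So $A_D$ is reducible. Each of $n$, $\omega$ and $A_D$ is $K$-invariant and pulled back from $\Sigma$.

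We need two facts about the stabiliser $K_o$ of a point $o\in M$, which is $Spin(4)$ or $U(2)$.

- It acts on $X_o$ as the full group $SO(3)$. Hence the $K$-orbits are the level sets of $s$, and the action has cohomogeneity one.
- It contains an element $\sigma$ acting as $-1$ on $T_oM$. At the standard base point, take a lift of $\mathrm{diag}(-1,-1,-1,-1,1)\in SO(5)$, or $\mathrm{diag}(-1,-1,1)\in SU(3)$.

**Lemma 1.** *After an invariant gauge transformation, every smooth invariant pair $(A,\Phi)$ on $X$ has the form*
$$A=A_D+a(s)\,\omega,\qquad \Phi=-p(s)\,n \tag{4}$$
*on $X\setminus M$, with $a$ complex and $p$ real. Moreover $a\to1$ and $p\to0$ as $s\to0$.*

*Proof.* Compare the parallel transports of $A$ and $\nabla$ along the paths $\tau\mapsto\tau x$, $0\le\tau\le1$. This gives a smooth invariant gauge transformation after which the invariant form $\alpha=A-\nabla$ vanishes on radial vectors.

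The element $\sigma$ fixes $X_o$ and $E|_{X_o}$ pointwise, and acts as $-1$ on horizontal vectors. So $\alpha$ also vanishes on horizontal vectors.

The stabiliser of a point $x\ne0$ fixes $n$. It acts by all rotations on $n^\perp$, and in the same way on the tangent plane to the sphere through $x$ in the fibre. Hence $\Phi$ is a real multiple of $n$, and $\alpha$ is a complex multiple $(a-1)\omega$ of $\omega$. By invariance, the coefficients depend only on $s$.

As $s\to0$, the form $\alpha$ stays bounded while $|\omega|\to\infty$, so $a\to1$. Finally, $\Phi(o)$ is fixed by $SO(3)$ and so vanishes, which gives $p\to0$. ∎

Put $h=s/f$, regarded as a function of $\rho$. The map $s\mapsto\rho$ extends to an odd analytic diffeomorphism of $\mathbb R$ with derivative $1$ at $0$. Thus $\rho/s$ is a smooth function of $s^2$, and
$$\rho^2/h^2=H(\rho^2),\qquad f^2=Q(\rho^2),\qquad H,Q\in C^\infty[0,\infty),\quad H(0)=Q(0)=1. \tag{5}$$
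Since $f\le1$, we have $h\ge s\ge\rho$. At infinity $\rho\sim2\sqrt s$, so $h\sim\rho^3/8$.

**Lemma 2.** *Write $a=f^2b$. The pair (4) is a monopole on $X\setminus M$ if and only if*
$$\frac{db}{d\rho}=-pb,\qquad \frac{dp}{d\rho}=\frac{1-|b|^2}{h^2}. \tag{6}$$

*Proof.* Since $n$ is parallel for $A_D$,
$$F_A=\Big(F_{A_D}+\tfrac12|a|^2[\omega\wedge\omega]\Big)+\Big(a\,d_{A_D}\omega+da\wedge\omega\Big),$$
where the first bracket takes values in $\mathbb Rn$ and the second in $n^\perp$. For $a\equiv1$ we have $A=\nabla$, so we can read off $F_{A_D}$ and $d_{A_D}\omega$ from (1).

At a given point choose the frame so that $E_1=n$, and put $\zeta=\theta^2E_2+\theta^3E_3$. There
$$\theta^1=ds,\qquad\nabla n=\frac\zeta s,\qquad \omega=\frac{\theta^2E_3-\theta^3E_2}{s},\qquad \tfrac12[\omega\wedge\omega]=\frac{\theta^{23}}{s^2}\,n .$$
With a dot for $d/ds$, we obtain
$$F_A=\Big(\Omega_1+\frac{|a|^2-1}{s^2}\theta^{23}\Big)n+a(\Omega_2E_2+\Omega_3E_3)+\frac{\dot a}{s}(\theta^{31}E_2+\theta^{12}E_3).$$

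By (2), $*\theta^i=4f^{-3}\theta^{jk}\wedge\mathrm{vol}_M$. Since $\Omega_i\wedge\Omega_l=-2\delta_{il}\mathrm{vol}_M$, it follows that
$$*(\Omega_i\wedge\psi)=f^3\theta^i,\qquad *(\theta^{jk}\wedge\psi)=f^{-1}\theta^i .$$
Using $1-s^2f^4=f^4$, the two sides of the monopole equation become
$$*(F_A\wedge\psi)=\frac{|a|^2-f^4}{fs^2}\,n\,ds+\frac{\dot a+sf^4a}{fs}\,\zeta,\qquad d_A\Phi=-\dot p\,n\,ds-\frac{pa}{s}\,\zeta .$$
Finally $\dot a+sf^4a=f^2\dot b$ and $d\rho=f\,ds$, so equating coefficients gives (6). ∎

## 3. The scalar equation

The substitution $b=e^{-u}$, $p=u'$ turns (6) into $u''=(1-e^{-2u})/h^2$. We treat all rescalings $v(t)=u(\varepsilon t)$ together. Put
$$h_\varepsilon(t)=h(\varepsilon t)/\varepsilon\quad(\varepsilon>0),\qquad h_0(t)=t .$$
Then $h_\varepsilon(t)\ge t$ and $t^2/h_\varepsilon(t)^2=H(\varepsilon^2t^2)$. For $\varepsilon\ge0$, consider the problem
$$v''=\frac{1-e^{-2v}}{h_\varepsilon^2}\ \text{ on }(0,\infty),\qquad v(0+)=0,\qquad v'\text{ bounded}. \tag{7}$$

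**Lemma 3** (uniqueness). *Two solutions of (7) with the same $\varepsilon$ and the same limit $v'(\infty)$ coincide.*

*Proof.* Their difference $w$ satisfies $ww''\ge0$, because $1-e^{-2v}$ increases with $v$. Hence $(ww')'\ge0$. As $ww'\to0$ at $0$, we get $ww'\ge0$. Since $w''$ is pointwise a positive multiple of $w$, also $w'w''\ge0$. Thus $(w')^2$ is nondecreasing. It tends to $0$ at infinity, so $w'=0$ and $w=0$. ∎

**Lemma 4** (existence). *For each $\varepsilon\ge0$, problem (7) has a solution $v_\varepsilon$ with*
$$0\le v_\varepsilon\le t,\qquad \max(0,\,1-1/t)\le v_\varepsilon'\le1 . \tag{8}$$

*Proof.* Fix $\delta>0$. For $q\ge0$, solve the ODE forwards from the regular point $t=\delta$, with $v(\delta)=0$ and $v'(\delta)=q$. If $q=0$, then $v=0$. If $q>0$, then $v$ is positive just after $\delta$ and convex as long as it is positive, so it stays positive. In either case $0\le v''\le t^{-2}$. Hence $v$ exists on $[\delta,\infty)$, and
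$$0\le v'(\infty)-v'(t)\le1/t .$$

So $v'(\infty)$ is a uniform limit of continuous functions of $q$, and is therefore continuous in $q$. It equals $0$ for $q=0$ and is at least $1$ for $q=1$. Choose $q$ with $v'(\infty)=1$. This solution satisfies (8) and $0\le v''\le t^{-2}$ on $[\delta,\infty)$.

Now let $\delta\to0$. By Arzelà–Ascoli, a sequence of these solutions converges in $C^1_{loc}(0,\infty)$, and hence in $C^2_{loc}$ by the ODE. The limit satisfies the ODE and (8), so it solves (7). ∎

The function $\log(\sinh t/t)$ solves (7) for $\varepsilon=0$ and has limiting slope $1$. By Lemma 3,
$$v_0(t)=\log\frac{\sinh t}{t}. \tag{9}$$

**Lemma 5** (regularity). *We have $v_\varepsilon(t)=t^2Y_\varepsilon(t^2)$ with $Y_\varepsilon\in C^\infty[0,\infty)$. As $\varepsilon\to0$, $Y_\varepsilon\to Y_0$ with all derivatives, uniformly on compact subsets of $[0,\infty)$.*

*Proof.* Fix $T>0$, and let $0<t\le T$ and $0\le\varepsilon\le T$. Constants $C$ depend only on $T$. Put $v=v_\varepsilon$ and $y=v/t^2$. The function $t^4y'=t^2v'-2tv$ tends to $0$ at $0$, and
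$$(t^4y')'=t^2v''-2v=H(\varepsilon^2t^2)(1-e^{-2v})-2v. \tag{10}$$
Since $0\le v\le t$, the right side has absolute value at most $C(t^2v+v^2)\le Ctv$. Since $v$ is nondecreasing, integration gives $|t^4y'|\le Ct^2v$. That is,
$$|y'|\le Cy .$$
As $0\le y(T)\le1/T$, Gronwall's inequality bounds $y$ and $y'$ on $(0,T]$, uniformly in $\varepsilon$. Hence $Y(z)=y(\sqrt z)$ extends continuously to $[0,T^2]$, with a uniform bound.

The right side of (10) equals $t^4N(t^2,y,\varepsilon)$, where
$$N(z,y,\varepsilon)=\frac{H(\varepsilon^2z)(1-e^{-2zy})-2zy}{z^2}.$$
The numerator and its $z$-derivative vanish at $z=0$, so $N$ is smooth for $z\ge0$. Integrating (10) gives
$$Y'(z)=\frac12\int_0^1\tau^4\,N\big(\tau^2z,\,Y(\tau^2z),\,\varepsilon\big)\,d\tau .$$
If $Y$ is bounded in $C^k[0,T^2]$ uniformly in $\varepsilon$, then so is the right side, and hence $Y$ is uniformly bounded in $C^{k+1}[0,T^2]$. By induction, $Y_\varepsilon$ is smooth with uniform bounds on every derivative.

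By Arzelà–Ascoli, any sequence $\varepsilon\to0$ has a subsequence along which $Y_\varepsilon$ converges in $C^\infty_{loc}[0,\infty)$. The corresponding limit of $v_\varepsilon$ satisfies (8) and solves (7) with $\varepsilon=0$. By Lemma 3 it is $v_0$. Hence $Y_\varepsilon\to Y_0$. ∎

## 4. Proof of the theorem

### Construction

Given $m>0$, put
$$u(\rho)=v_{1/m}(m\rho),\qquad b=e^{-u},\qquad p=u' .$$
These solve (6). The corresponding pair (4) is
$$A_m=\nabla+\frac{f^2e^{-u}-1}{s^2}\;x\times\nabla x,\qquad \Phi_m=-\frac{u'}{s}\,x. \tag{11}$$
By Lemma 5, $u$ and $u'/\rho$ are smooth functions of $\rho^2$, and $u(0)=0$. So both coefficients in (11) are smooth functions of $s^2=|x|^2$. The pair is therefore smooth and invariant on all of $X$. It is a monopole by Lemma 2 and continuity.

By (8), $0\le p\le m$ and $|\Phi_m|=p\to m$ at infinity. Also $p$ is nondecreasing, because $u\ge0$. If $p(\rho_0)=0$ for some $\rho_0>0$, then $u$ vanishes on $[0,\rho_0]$, and hence everywhere by uniqueness for regular ODEs. This contradicts $m>0$. So $\Phi_m$ vanishes exactly on the zero section. In particular $|\Phi_m|$ is not constant, so $d_{A_m}\Phi_m\neq0$.

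### Part 3

Let $G(\rho)=\int_\rho^\infty h^{-2}$ and $\Phi_D=Gn$. The pair $(b,p)=(0,-G)$ solves (6), so $(A_D,\Phi_D)$ is a reducible monopole on $X\setminus M$. It has mass zero, and $G\sim1/\rho$ as $\rho\to0$.

For the monopole (11), the translated Higgs field is $(m-p)n$, and $m-p=\int_\rho^\infty(1-b^2)h^{-2}$. Therefore
$$A_m-A_D=f^2b\,\omega,\qquad \Phi_m-m\frac{\Phi_m}{|\Phi_m|}-\Phi_D=-\Big(\int_\rho^\infty\frac{b^2}{h^2}\Big)n. \tag{12}$$
By (8), $v_\varepsilon'\ge\frac12$ for $t\ge2$, so $v_\varepsilon\ge t/2-1$ for all $t$. Hence
$$b\le e^{1-m\rho/2},\qquad \int_\rho^\infty\frac{b^2}{h^2}\le\frac{b(\rho)^2}{\rho}.$$

On $\{\rho\ge\delta\}$, the functions $f$ and $1/h$ are bounded together with all their $\rho$-derivatives. Indeed, $f$ and $\kappa=1/(sf)$ are bounded there, and
$$f'=-\tfrac12\kappa f(1-f^4),\qquad \kappa'=-\tfrac12\kappa^2(1+f^4),\qquad 1/h=\kappa f^2 .$$
Differentiating (6) repeatedly and using $0\le p\le m$, we get by induction
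$$|p^{(j)}|\le C_{j,\delta}(1+m)^{j+1},\qquad |b^{(j)}|\le C_{j,\delta}(1+m)^je^{-m\rho/2}\qquad(\rho\ge\delta).$$

Finally, $n$, $\omega$ and $A_D$ are pulled back from $\Sigma$. So $n$, $\omega$ and $d\rho$ are bounded with all covariant derivatives on $\{\rho\ge\delta\}$, for the cone metric and hence for $g$. Now (12) gives (3), in either metric.

### Part 1

By (3), $A_m-A_D$ decays exponentially with all derivatives. So $(A_m,\Phi_m)$ defines an element of $\mathcal M_{inv}$ of mass $m$. Since the mass is gauge invariant, it remains to show that there are no other elements.

Take any element, of mass $m\ge0$, and put it in the form of Lemma 1. By Lemma 2, $(b,p)$ solves (6), with $b(0+)=1$ and $p(0+)=0$. The first equation gives $b=e^{-u}$, where $u=\int_0^\rho p$. In particular $b$ is real. Since $p$ is continuous and $|p|\to m$, the function $p$ is bounded and has a limit $\ell=\pm m$. So $u$ solves (7) with $\varepsilon=1$ and $u'(\infty)=\ell$.

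- If $\ell<0$, then $e^{-2u}$ grows exponentially while $h$ grows polynomially. So $u''\to-\infty$, contradicting the boundedness of $u'$.
- If $\ell=0$, then $u=0$ by Lemma 3. So $\Phi=0$, which is excluded.
- If $\ell=m>0$, then $u(\rho)=v_{1/m}(m\rho)$ by Lemma 3. So the pair is $(A_m,\Phi_m)$.

This proves the bijection. The zero set of $\Phi_m$ was determined above.

### Part 2

Put $\varepsilon=1/m$ and $z=|\xi|^2$. The point $\exp_\varepsilon(\xi)\in X_o$ has $n=\xi/|\xi|$ and $\rho=\varepsilon|\xi|$, and $\nabla$ restricts to the trivial connection on $X_o$. So (5) and (11) give
$$\exp_\varepsilon^*A_m=d+\frac{Q(\varepsilon^2z)\,e^{-zY_\varepsilon(z)}-1}{z}\;\xi\times d\xi,\qquad \exp_\varepsilon^*(\varepsilon\Phi_m)=-2\,\frac{d}{dz}\big(zY_\varepsilon(z)\big)\,\xi .$$
These expressions do not depend on $o$.

The numerator in the first formula vanishes at $z=0$. For such functions $\chi$, division by $z$ preserves smooth convergence, since $\chi(z)/z=\int_0^1\chi'(\tau z)\,d\tau$. By Lemma 5, both expressions therefore converge as $\varepsilon\to0$, with all derivatives and uniformly on every ball, to their values at $\varepsilon=0$. By (9), these values are $A^{BPS}$ and $\Phi^{BPS}$. ∎
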